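# A short proof of Seccia's characterization of weakly closed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seccia proved that a graph is weakly closed if and only if, for some labeling, its binomial edge ideal is a Knutson ideal of $f=y_1f_{12}\cdots f_{n-1,n}x_n$. We give a short proof over any field. One direction applies a single derivation to a single generator. The other is an explicit formula for the ideal. Neither uses a primary decomposition or a classification of prime ideals. The same derivation proves the converse of Seccia's result on generalized binomial edge ideals.

## 1. Introduction

Let $K$ be any field, let $R=K[x_1,\dots,x_n,y_1,\dots,y_n]$, and put $f_{ab}=x_ay_b-x_by_a$. The *binomial edge ideal* of a simple graph $G$ on $[n]$ with edge set $E$ is $J_G=(f_{ab}: ab\in E)$ [HHHKR, Oh]. Following Matsuda [Ma], $G$ is *weakly closed* if some labeling of its vertices satisfies

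$$
i<j<k \text{ and } ik\in E\quad\Longrightarrow\quad ij\in E\ \text{ or }\ jk\in E. \tag{W}
$$

Let $F$ be a homogeneous polynomial whose leading term, for some term order, is the product of all the variables. The family $\mathcal C_F$ of *Knutson ideals* is the smallest family of ideals that contains $(F)$ and is closed under finite sums, finite intersections, and $I\mapsto I:J$ for arbitrary ideals $J$. We include the empty sum $(0)$. This adds no other ideal, and it is needed only to make the theorem true for edgeless graphs.

We take $F$ to be

$$
f=y_1\,f_{12}\,f_{23}\cdots f_{n-1,n}\,x_n,
$$

whose lexicographic leading term is $x_1\cdots x_ny_1\cdots y_n$. This is the polynomial of [S3, §§2–4]. The last factor $y_n$ in the introduction of that paper is a misprint for $x_n$. Finally, put

$$
\mathfrak m_j=(x_j,y_j),\qquad P_{ik}=(f_{ab}: i\le a<b\le k).
$$

**Theorem 1.** *Let $G$ be a graph on $[n]$. Then $J_G\in\mathcal C_f$ if and only if the given labeling satisfies* (W). *In that case*

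$$
J_G=\sum_{ik\in E,\ i<k}\ \mathfrak m_i\cap\mathfrak m_k\cap P_{ik}. \tag{1}
$$

*In particular, $G$ is weakly closed if and only if $J_G\in\mathcal C_f$ for some labeling.*

### Previous work

The equivalence is the main theorem of Seccia [S3, Theorem 4.1]. To show that weakly closed graphs give Knutson ideals, she uses the primary decomposition of $J_G$ from [HHHKR] and her theorem on determinantal ideals of adjacent columns [S2]. For the converse, she describes all minimal primes of all ideals in $\mathcal C_f$, by repeatedly decomposing sums of primes [S3, §4]. She then compares them with the minimal primes of $J_G$. I know of no other proof of the full theorem.

LaClair and McCullough [LM] recently proved that, in characteristic $2$, the ring $R/J_G$ is $F$-pure only if $G$ is weakly closed. Knutson ideals define $F$-pure rings, so this gives another route to the converse in characteristic $2$. Their proof goes through Gallai's list of forbidden induced subgraphs. Their criterion fails in other characteristics: the $5$-cycle is not weakly closed, but its ring is $F$-pure in characteristics $3$, $5$ and $7$ [Ma].

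### What is new

1. The classification of primes is replaced by one derivation $D$ with $Df\in(f)$ and $Df_{ik}=x_if_{jk}$.
2. The primary decomposition of $J_G$ is replaced by formula (1). The ideals in that formula are exhibited as colon ideals, so [S2] is not needed.
3. The same derivation proves the converse of [S3, Proposition 3.3] on generalized binomial edge ideals (Theorem 2).

### What is used

We use no theorem about binomial edge ideals. We need two general facts, both of which Seccia's proof also relies on.

**(A)** *Every ideal in $\mathcal C_F$ is radical.* This is due to Knutson [Kn]; for arbitrary fields see [S1, Main Theorem 1]. The appendix recalls the standard proof.

**(B)** *The ideal of $2$-minors of a generic matrix is prime* [BV]. In particular, $P_{ik}$ is prime.

We also use the familiar three-term identity, which is checked by expanding:

$$
z_b f_{ac}=z_a f_{bc}+z_c f_{ab}\qquad (z=x \text{ or } z=y). \tag{2}
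$$

## 2. Proof of Theorem 1

### 2.1. If $J_G\in\mathcal C_f$, then (W) holds

**Lemma.** *If $D$ is a derivation with $DF\in(F)$, then $D(I)\subseteq I$ for every $I\in\mathcal C_F$.*

*Proof.* The property holds for $(F)$ and passes to sums and intersections. Suppose it holds for $I\in\mathcal C_F$, and let $g\in I:J$ and $h\in J$. Then

$$
h^2\,Dg=h\,D(gh)-gh\,Dh\in I .
$$

So $(h\,Dg)^2\in I$, and $h\,Dg\in I$ by (A). Hence $Dg\in I:J$. ∎

Let $J_G\in\mathcal C_f$, and let $i<j<k$ with $ik\in E$. Consider the derivation

$$
D=\sum_{b>j}f_{jb}\,\frac{\partial}{\partial y_b}.
$$

It kills $y_1$ and every $x_a$. For $a<b$, using $f_{jj}=0$ and (2), we get

$$
Df_{ab}=x_a\,Dy_b-x_b\,Dy_a=
\begin{cases}
0 & \text{if } b\le j,\\
x_af_{jb} & \text{if } a<j<b,\\
x_af_{jb}-x_bf_{ja}=x_jf_{ab} & \text{if } j\le a.
\end{cases}
$$

The middle case never occurs when $b=a+1$, so $Df=(n-j)\,x_jf$. The Lemma now gives

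$$
x_if_{jk}=Df_{ik}\in J_G .
$$

Evaluate at the point where $x_i=y_j=x_k=1$ and all other variables are $0$. There $x_if_{jk}=-1$, so some generator of $J_G$ does not vanish. The only minors $f_{ab}$ with $a<b$ that do not vanish there are $f_{ij}$ and $f_{jk}$. Hence $ij\in E$ or $jk\in E$. ∎

### 2.2. If (W) holds, then $J_G\in\mathcal C_f$

**Step 1: the ideals $\mathfrak m_j$ and $P_{ik}$ belong to $\mathcal C_f$.**

Set $(x_0,y_0)=(1,0)$ and $(x_{n+1},y_{n+1})=(0,1)$, so that $f=\prod_{a=0}^{n}f_{a,a+1}$. Each $(f_{a,a+1})$ is the colon of $(f)$ by the product of the other factors. So every ideal $L$ generated by some of these factors lies in $\mathcal C_f$. If $P$ is prime, $h\notin P$ and $hP\subseteq L\subseteq P$, then $P=L:h$ also lies in $\mathcal C_f$. We apply this twice.

- For $P=\mathfrak m_j$, take $L=(f_{j-1,j},f_{j,j+1})$ and $h=f_{j-1,j+1}$. Here $h\notin P$, since $h$ is nonzero and involves neither $x_j$ nor $y_j$. Identity (2) gives $hP\subseteq L$.

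- For $P=P_{ik}$, take $L=(f_{i,i+1},\dots,f_{k-1,k})$ and $h=x_i\cdots x_k$. Here $h\notin P$, as one sees by setting all variables equal to $1$. For $i\le a<b\le k$, we get $hf_{ab}\in L$ by clearing denominators in
$$
\frac{f_{ab}}{x_ax_b}=\frac{y_b}{x_b}-\frac{y_a}{x_a}=\sum_{c=a}^{b-1}\frac{f_{c,c+1}}{x_cx_{c+1}} .
$$

**Step 2: formula (1) holds.**

Let $ik\in E$ with $i<k$, and put $Q=\mathfrak m_i\cap\mathfrak m_k\cap P_{ik}$. Since $f_{ik}\in Q$, it suffices to show that $Q\subseteq J_G$.

Grade $R$ by $\deg x_a=\deg y_a=e_a\in\mathbb Z^n$. The ideals $\mathfrak m_i$, $\mathfrak m_k$ and $P_{ik}$ are homogeneous. So $Q$ is spanned by those products $uf_{ab}$, with $u$ a monomial and $i\le a<b\le k$, whose degree is positive in coordinates $i$ and $k$.

If $a>i$, then $u$ has a factor $z_i\in\{x_i,y_i\}$. The relation $z_if_{ab}=z_af_{ib}-z_bf_{ia}$ rewrites $uf_{ab}$ as a difference of two such products with first index $i$. So we need only treat $uf_{ib}$.

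If $ib\in E$, then $uf_{ib}\in J_G$. Otherwise $b<k$, so $u$ has a factor $z_k\in\{x_k,y_k\}$, and $bk\in E$ by (W). Then

$$
z_kf_{ib}=z_bf_{ik}-z_if_{bk}\in J_G ,
$$

and again $uf_{ib}\in J_G$.

This proves (1), and Step 1 gives $J_G\in\mathcal C_f$. The proof of Theorem 1 is complete. ∎

**Sources of the ideas.** The colon argument in the Lemma is classical in differential algebra [Ka, Chapter I]. Knutson uses a related principle: a connected group that preserves a Frobenius splitting preserves its compatibly split ideals [Kn, proof of Lemma 3]. The choice of $D$ was suggested by the derivation $\{x_j,\cdot\}$ for the standard Poisson bracket on matrices (see [BGY]). The two constant columns in Step 1 come from the usual embedding of matrices in a Grassmannian.

## 3. Generalized binomial edge ideals

Let $X=(x_{ra})$ be a generic $m\times n$ matrix with $m\ge2$. Rauh's *generalized binomial edge ideal* $\mathfrak J_G$ is generated by the $2$-minors of $X$ whose two columns form an edge of $G$ [Ra].

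Each of the $m+n-1$ diagonals of $X$ is the main diagonal of a square submatrix. Let $F$ be the product of the determinants of these submatrices. For a diagonal term order, its leading term is the product of all the variables. For $m=2$ we have $F=f$.

Seccia showed that if $G$ is weakly closed, then $\mathfrak J_G\in\mathcal C_F$ for a suitable labeling [S3, Proposition 3.3]. Here is the converse.

**Theorem 2.** *If $\mathfrak J_G\in\mathcal C_F$, then the labeling of $G$ satisfies* (W).

*Proof.* Let $i<j<k$ with $ik\in E$. Define a $K$-derivation by

$$
Dx_{rc}=0\quad(c\le j),\qquad Dx_{rc}=x_{1j}x_{rc}-x_{1c}x_{rj}\quad(c>j).
$$

Let $\Delta$ be one of the determinants in $F$, with columns $a,\dots,b$.

- If $b\le j$, then $D\Delta=0$.
- If $a\le j<b$, differentiate column by column. The derivative of column $c>j$ is $x_{1j}$ times that column, minus a multiple of column $j$. So $D\Delta=(b-j)x_{1j}\Delta$.
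- If $j<a$, then $a>1$, so the diagonal of $\Delta$ starts in row $1$. Differentiate row by row. Row $1$ has derivative $0$. The derivative of any other row is $x_{1j}$ times that row, minus a multiple of row $1$. So $D\Delta=(b-a)x_{1j}\Delta$.

Thus $DF\in(F)$. Write $x_a=x_{1a}$ and $y_a=x_{2a}$. On these variables $D$ is the derivation of §2.1, so the Lemma gives $x_if_{jk}\in\mathfrak J_G$.

Again set $x_i=y_j=x_k=1$ and all other variables equal to $0$. Then $x_if_{jk}=-1$, and the only nonvanishing $2$-minors of $X$ are $f_{ij}$ and $f_{jk}$. Hence $ij\in E$ or $jk\in E$. ∎

## Appendix: the standard proof of (A)

This argument is not new [Kn, S1], and is included only for completeness. Call the variables $t_1,\dots,t_N$. Extension of the field is faithfully flat. It therefore commutes with sums, intersections and colons, and an ideal is radical if its extension is. So we may assume that $K$ is perfect.

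**Characteristic $p>0$.** Every polynomial can be written uniquely as $g=\sum_\alpha g_\alpha^p\,t^\alpha$ with $\alpha\in\{0,\dots,p-1\}^N$. Put $T(g)=g_{(p-1,\dots,p-1)}$ and $\varphi(g)=T(F^{p-1}g)$. Then $\varphi$ is additive and $\varphi(h^pg)=h\varphi(g)$. Also $\varphi(1)=1$, because $F^{p-1}$ is homogeneous with leading term $(t_1\cdots t_N)^{p-1}$.

The property $\varphi(I)\subseteq I$ holds for $(F)$, since $\varphi(Fg)=F\,T(g)$. It passes to sums and intersections, and it passes to colons because $h\varphi(g)=\varphi(h^pg)$. It forces $I$ to be radical, since $g=\varphi(g^p)$.

**Characteristic $0$.** Suppose that $I\in\mathcal C_F$, $g^2\in I$ and $g\notin I$. The ideal $I$ is built from $(F)$ by finitely many sums, intersections and colons by single polynomials. Choose a finitely generated subring $A\subset K$ containing the coefficients of these polynomials, of $F$ and of $g$. The same steps in $B=A[t_1,\dots,t_N]$ give an ideal $I_A$, which extends to $I$ by flatness.

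Each intersection or colon is the kernel of a map $B\to B/I'\oplus B/I''$ or $B\xrightarrow{\,h\,}B/I'$. By generic freeness, after inverting one nonzero element of $A$, the targets and cokernels of these maps are free over $A$, and so is $B/I_A$. All the steps then commute with base change. Moreover, in the free module $B/I_A$ we have $g^2=0$ and $g\ne0$.

Invert a nonzero coordinate of $g$ and reduce modulo a maximal ideal of $A$. This gives a nonradical Knutson ideal over a finite field, a contradiction. ∎
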